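\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\endproof{\hfill{\vrule height4pt width6pt depth2pt}\par\vspace{0.5em}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\title{A short proof that Bratteli-Vershik systems\\ of finite rank embed in cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pivato and Yassawi proved that an adic system is conjugate to a subsystem of a one-dimensional cellular automaton whenever its Bratteli diagram is {\em focused} and has {\em bounded width}. We give a short, self-contained proof, in which the local rule and the conjugacy are each given by an explicit formula. The idea is to mark the bases of the towers at each level of the diagram. The marks at one level are a sum of delayed functions of the marks at the next, and a cellular automaton can compute such a sum with two signals of different speeds. The proof needs neither focus nor a bound on the number of edges, and the automaton depends only on the number of vertices allowed per level.
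\end{abstract}

\section{Introduction}

Every minimal homeomorphism of a Cantor space can be modelled as a Bratteli-Vershik (`adic') system \cite{hps}, and one may ask which of these systems occur inside a cellular automaton (CA). Odometers were found in many permutive CA by Coven, Pivato and Yassawi \cite{cpy}. Pivato and Yassawi \cite{py} then embedded every adic system whose diagram is properly ordered, focused, and of bounded width. This article gives a simpler proof of their theorem, in the following stronger form.

\begin{theorem}
\label{mainthm}
For each $K\geq 1$ there is a cellular automaton $\Phi_K$ which embeds every adic system $(X_\cB,V_\cB)$ whose properly ordered Bratteli diagram $\cB$ has at most $K$ vertices at each level. In particular, if $\cB$ is properly ordered, focused, and of bounded width, then $(X_\cB,V_\cB)$ embeds in a cellular automaton.
\end{theorem}

We know of two earlier routes to the second assertion. The proof in \cite{py} describes the spacetime diagrams of $V_\cB$ by a two-dimensional subshift of finite type. It uses focus, in a case analysis of the successor map, to show that each diagonal ray determines the next, and then extends a conjugacy from one orbit to its closure. The other route uses the much harder theorem of Downarowicz and Maass \cite{dm} (reproved in \cite{hoy}) that a Cantor minimal system of finite rank is a subshift or an odometer. A subshift embeds in the shift, and Coven and Yassawi \cite{cy} embed every odometer. This route also dispenses with focus and the bound on edges, although its automaton depends on the system.

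The proof below uses none of these results. Its one input is that $V_\cB$ carries each floor of a tower onto the floor above, and the conjugacy is checked by substituting one formula into another. Several of its devices are borrowed. The towers are those of \cite{hps}, and marking their bases is akin to the array representation of \cite{dm}. From \cite{py} come the ideas of storing the diagram in the configuration and of letting different sites read an orbit at different times. Stationary walls at growing distances appear in \cite{cy}. Computing a convolution with two streams that pass stationary weights at different speeds is a classical systolic design, described by Kung \cite{kung}.

Section \ref{prelim} recalls the definitions. Theorem \ref{mainthm} is a consequence of Theorem \ref{conjugacy}, which is proved in Section \ref{proof}. Section \ref{examples} illustrates the construction with a substitution and with odometers.

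\section{Preliminaries}
\label{prelim}

\subsection{Notation}

Let $\cA$ be a finite set, and give $\cA^\Z$ the product topology. The cellular automata used here are maps $\Phi:\cA^\Z\to\cA^\Z$ of the form $[\Phi(\bz)]_i=\phi(z_i,z_{i+1})$, where $\phi:\cA^2\to\cA$ is the {\em local rule}. Let $T$ be a homeomorphism of a compact metric space $X$. Then $\Phi$ {\em embeds} $(X,T)$ if there is a continuous injection $F:X\to\cA^\Z$ with $\Phi\circ F=F\circ T$. By compactness, such an $F$ is a topological conjugacy onto a closed, $\Phi$-invariant set.

\subsection{Bratteli diagrams}

We orient edges towards the root, as in \cite{py}. A {\em Bratteli diagram} $\cB$ has finite vertex sets $\cV_0,\cV_1,\ldots$ and finite edge sets $\cE_1,\cE_2,\ldots$, where $\cV_0$ consists of a single {\em root}, and each edge in $\cE_n$ runs from a vertex in $\cV_n$ to one in $\cV_{n-1}$. As usual, some edge enters each vertex, and some edge leaves each vertex other than the root. The infinite paths $\bx=\ldots x_3x_2x_1$ ending at the root, with $x_n\in\cE_n$, form a compact subset $X_\cB$ of $\prod_n\cE_n$. We call $x_n\ldots x_1$ the {\em first $n$ edges} of $\bx$.

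\subsubsection{The successor map}

Suppose that the edges leaving each vertex are linearly ordered. We order the paths from a given vertex to the root by comparing their edges at the highest level where they differ. The diagram is {\em properly ordered} if it is simple (for each level, there is a higher level all of whose vertices have paths to all vertices of the first), and $X_\cB$ has exactly one path $\bx_{\max}$ made of maximal edges and exactly one path $\bx_{\min}$ made of minimal edges. The {\em adic system} of $\cB$ is then the homeomorphism $V_\cB$ of $X_\cB$ which sends $\bx_{\max}$ to $\bx_{\min}$ and acts on every other path as follows:
\begin{quote}
If $x_n\ldots x_1$ is not the last path from its starting vertex to the root, replace it by the next such path, and keep the remaining edges.
\end{quote}
The result does not depend on the choice of $n$.

In the terminology of \cite{py}, $\cB$ has {\em bounded width} if $|\cV_n|$ and $|\cE_n|$ are bounded, and is {\em focused} if, for each $n$, the minimal edges in $\cE_n$ all end at one vertex. We will only use the bound on $|\cV_n|$.

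\section{The towers of $(X_\cB,V_\cB)$ and their associated cellular automaton}
\label{proof}

Throughout this section $\cB$ is properly ordered and $|\cV_n|\leq K$ for all $n$. Write $X:=X_\cB$ and $T:=V_\cB$. Let $G:=\Z/(K+1)\Z$, and for each $n\geq1$ identify $\cV_n$ with a subset of $G\setminus\{0\}$.

For $a\in\cV_n$, number the paths from $a$ to the root $0,1,2,\ldots$ in increasing order. Let $[a,j]_n$ be the set of $\bx\in X$ whose first $n$ edges form path number $j$. We call this clopen set {\em floor $j$} of the {\em tower} $a$. The floors of level $n$ partition $X$, and the definition of $T$ gives
\begin{equation}
\label{climb}
[a,j]_n=T^j[a,0]_n\qquad\text{for every floor }[a,j]_n .
\end{equation}
Let $h_n$ be the largest number of floors in a tower of level $n$.

Mark the bases of the towers by the continuous maps $b_n:X\to G$, where $b_n:=a$ on $[a,0]_n$, and $b_n:=0$ on all other floors of level $n$. Also put $b_0:=0$. Since $b_{n-1}$ depends only on the first $n-1$ edges, it is constant on each floor of level $n$. For $n\geq 1$ and $j\geq0$, define $\psi_{n,j}:G\to G$ by letting $\psi_{n,j}(a)$ be the value of $b_{n-1}$ on $[a,j]_n$, or $0$ if there is no such floor (in particular if $a=0$). For $k\geq0$, set
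\begin{equation}
\label{sums}
S_{n,k}(\bx):=\sum_{0\leq j<k}\psi_{n,j}\bigl(b_n(T^{-j}\bx)\bigr).
\end{equation}

\begin{lemma}
\label{towerlemma}
Let $n\geq1$ and $\bx\in X$.
\begin{enumerate}
\item[(a)] The values $b_n(T^{-j}\bx)$, for $0\leq j<h_n$, determine the first $n$ edges of $\bx$.
\item[(b)] If $k\geq h_n$, then $S_{n,k}(\bx)=b_{n-1}(\bx)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} By (\ref{climb}), $\bx$ lies on a floor $[a,j]_n$ if and only if $b_n(T^{-j}\bx)=a$. So there is exactly one $j\geq 0$ such that $b_n(T^{-j}\bx)$ names a tower having a floor $j$. This is the floor containing $\bx$, and $j<h_n$, which gives (a). The corresponding term of (\ref{sums}) equals $b_{n-1}(\bx)$ and all other terms vanish, which gives (b).
\endproof

We now define the automaton. A letter is a tuple $(u,v,w,\pi)$, where $u,v,w\in G$, and $\pi$ is either a map $G\to G$ or the {\em wall} symbol $\#$. These letters form a finite alphabet $\cA$. Let $\Phi_K$ be the CA with local rule
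\begin{equation}
\label{rule}
\phi\bigl((u,v,w,\pi),\,(u',v',w',\pi')\bigr):=
\begin{cases}
(v,\;u',\;w'+\pi(v'),\;\pi)&\text{if }\pi\neq\#,\\
(v,\;w',\;0,\;\#)&\text{if }\pi=\#.
\end{cases}
\end{equation}
Informally, the entries $\ldots u\,v\,u'\,v'\ldots$ form a belt which moves left by half a site per step. Each entry $w$ is a running total. It leaves a wall with value $0$ and moves left by a whole site per step, so it overtakes the belt, collecting one term at each site. At the next wall the total is put on the belt beyond. By Lemma \ref{towerlemma}(b), this can turn a belt carrying $b_n$ into a belt carrying $b_{n-1}$.

To define the embedding, place walls at the sites
\[
p_0:=0,\qquad p_n:=2p_{n-1}+h_n\quad(n\geq1),
\]
and call $\{i:p_{n-1}<i\leq p_n\}$ {\em block $n$}. For $\bx\in X$ and a site $i=p_n-k$ in block $n$, put
\begin{equation}
\label{embedding}
F(\bx)_i:=\bigl(\,b_n(T^{i-k-1}\bx),\;\;b_n(T^{i-k}\bx),\;\;S_{n,k}(T^i\bx),\;\;\psi_{n,k-1}\,\bigr),
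\end{equation}
where $\psi_{n,-1}:=\#$. For $i\leq0$, put $F(\bx)_i:=(0,0,0,\#)$.

\begin{theorem}
\label{conjugacy}
The map $F:X\to\cA^\Z$ is a continuous injection, and $\Phi_K\circ F=F\circ T$.
\end{theorem}

\noindent{\bf Proof:} Each coordinate of $F$ is continuous, because $T^{\pm1}$ and the maps $b_n$ are. In block $n$ we have $i-k=2i-p_n$. So the first two entries of the sites in this block, read from left to right, are the values $b_n(T^t\bx)$ for $1-h_n\leq t\leq p_n$. By Lemma \ref{towerlemma}(a) they determine the first $n$ edges of $\bx$. As $n$ is arbitrary, $F$ is injective.

It remains to check that $F(T\bx)_i=\phi\bigl(F(\bx)_i,F(\bx)_{i+1}\bigr)$ for every $i$. Let $i=p_n-k$ lie in block $n$, and abbreviate $\beta_m:=b_n(T^{i-k+m}\bx)$. If $k\geq1$, then $i+1=p_n-(k-1)$ is in the same block, and (\ref{embedding}) reads
\[
\begin{array}{lcllll}
F(\bx)_i&=&(\,\beta_{-1},&\beta_0,&S_{n,k}(T^{i}\bx),&\psi_{n,k-1}\,),\\[2pt]
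F(\bx)_{i+1}&=&(\,\beta_{1},&\beta_2,&S_{n,k-1}(T^{i+1}\bx),&\psi_{n,k-2}\,),\\[2pt]
F(T\bx)_i&=&(\,\beta_{0},&\beta_1,&S_{n,k}(T^{i+1}\bx),&\psi_{n,k-1}\,).
\end{array}
\]
By (\ref{sums}), $S_{n,k}(T^{i+1}\bx)=S_{n,k-1}(T^{i+1}\bx)+\psi_{n,k-1}(\beta_2)$. This is the first line of (\ref{rule}).

If $k=0$, then $F(\bx)_i=(\beta_{-1},\beta_0,0,\#)$ and $F(T\bx)_i=(\beta_0,\beta_1,0,\#)$. The site $i+1=p_{n+1}-k'$ is in block $n+1$, with $k'=p_n+h_{n+1}-1\geq h_{n+1}$. By Lemma \ref{towerlemma}(b), its third entry is $b_n(T^{i+1}\bx)=\beta_1$. This is the second line of (\ref{rule}).

Finally, if $i\leq0$, then the third entry of $F(\bx)_{i+1}$ is $0$ (for $i=0$, because every $\psi_{1,j}$ is zero). So (\ref{rule}) returns $(0,0,0,\#)$, as required.
\endproof

The rule (\ref{rule}) depends only on $K$, so this proves Theorem \ref{mainthm}.

\section{Examples}
\label{examples}

\subsection{Substitutions}

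Consider the substitution $\tau(a)=abb$, $\tau(b)=ab$, which is also the example in \cite{py}. Its diagram has vertices $a,b$ at each level $n\geq 1$, with one edge from each vertex of $\cV_1$ to the root. At higher levels, the edges leaving a vertex $c$ end, in order, at the letters of $\tau(c)$. Here $(h_1,h_2,h_3)=(1,3,7)$, so $(p_1,p_2,p_3)=(1,5,17)$. The two towers of level $2$ have $3$ and $2$ floors, and the maps $\psi_{3,j}$ record where they begin inside the towers of level $3$:
\[
\begin{array}{c|ccccccc}
j&0&1&2&3&4&5&6\\ \hline
\psi_{3,j}(a)&a&0&0&b&0&b&0\\
\psi_{3,j}(b)&a&0&0&b&0&0&0
\end{array}
\]
These seven maps are stored at sites $16,15,\ldots,10$. Sites $9,\ldots,6$ hold the zero map, and serve only to keep older values of $b_3$ on the belt.

\subsection{Odometers}

The odometer with quotients $q_1,q_2,\ldots\geq2$ is the adic system of the diagram with one vertex at each level and $|\cE_n|=q_n$. In this case $G=\Z/2\Z$ and $h_n=q_1\cdots q_n$. For $n\geq2$, the map $\psi_{n,j}$ is the identity if $j<h_n$ and $h_{n-1}$ divides $j$, and is zero otherwise. The quotients need not be bounded, so we recover the fact, due to Coven and Yassawi \cite{cy}, that all odometers occur in cellular automata:

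\begin{corollary}
The cellular automaton $\Phi_1$ embeds every odometer.
\end{corollary}

\noindent{\bf Remark}: The proof does not use simplicity, or the uniqueness of $\bx_{\min}$ and $\bx_{\max}$. It applies to any homeomorphism extending the successor map of an ordered diagram with at most $K$ vertices per level. The bound on the vertices cannot simply be omitted: a one-dimensional CA has finite topological entropy, while the adic systems include all Cantor minimal systems \cite{hps}, and some of these have infinite entropy.

\end{document}
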